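\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{\Bbbk}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\grade}{\operatorname{grade}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ev}{\mathrm{even}}
\newcommand{\head}[1]{\par\vspace{3mm}\noindent{\bf #1}\ }
\newcommand{\done}{\hfill$\Box$\par}

\title{A short proof of the growth theorem\\ for graded Lie algebras of finite polydepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\'elix, Halperin and Thomas proved the following alternative for a graded
Lie algebra $L$ of finite polydepth. Either $L$ is solvable and its
enveloping algebra has at most polynomial growth, or, for one fixed $d$, the
sums $\dim L_{k+1}+\cdots+\dim L_{k+d}$ eventually exceed every power of $k$.
We deduce this directly from the Hochschild--Serre spectral sequences and
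textbook properties of polynomial and exterior algebras. The main step is
the choice of a module of least grade, which makes $d$ independent of the
power of $k$ from the start.
\end{abstract}

\vspace{3mm}\noindent{\bf AMS Classification}: 17B55, 17B70, 55P35

\vspace{2mm}\noindent{\bf Key words}: Graded Lie algebra, grade of a module,
polydepth, growth.

\vspace{5mm}

Throughout, $\bk$ is a field in which $2\neq0$. Graded Lie algebras have the
form $L=\{L_i\}_{i\geq1}$ with $\dim L_i<\infty$, and satisfy $[x,[x,x]]=0$
for $x$ of odd degree. (The last condition is automatic outside
characteristic $3$.) Thus the Poincar\'e--Birkhoff--Witt theorem (PBW) holds
for the enveloping algebra $UL$. Elements are homogeneous, and subspaces,
modules and $\Ext$ are graded. The graded dual of $V$ is written $V^\#$.
Left modules will be concentrated in non-negative degrees and finite
dimensional in each degree. For any such graded vector space put
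$$|V|_k=\sum_{i\leq k}\dim V_i\,.$$
We say that $V$ {\sl grows at most polynomially} if $|V|_k$ is bounded by a
polynomial in $k$.

The {\sl grade} of a left $UL$-module $M$ is
$$\grade_LM=\inf\{\,q\mid \Ext^q_{UL}(M,UL)\neq0\,\}\,.$$

\head{Definition \cite{poly}.} $L$ has {\sl finite polydepth} if some
$UL$-module of finite grade grows at most polynomially.

\vspace{3mm}
When the module is $\bk$ this is the condition of finite depth. Other modules
come from topology. If $F$ is the homotopy fibre of a map into $Y$, then the
grade of $H_*(F)$ over $H_*(\Omega Y)$ is at most the category of the map
\cite{grade}. So $H_*(\Omega Y)$ has finite polydepth when that category is
finite and $H_*(F)$ grows at most polynomially \cite[Theorem 1]{poly}.

Our aim is a short proof of the main theorem of \cite{poly}, in the following
form.

\head{Theorem (F\'elix, Halperin and Thomas).} {\sl Let $L$ be a graded Lie
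algebra of finite polydepth.
\begin{enumerate}
\item[{\rm(i)}] If $\dim L_\ev<\infty$, then $L$ is solvable and $UL$ grows
at most polynomially.
\item[{\rm(ii)}] If $\dim L_\ev=\infty$, then there is an integer $d$ with the
following property: for each $r\geq1$,
$$\sum_{i=k+1}^{k+d}\dim L_i\geq k^r\qquad\mbox{for all sufficiently large }k\,.$$
\end{enumerate}}

This contains both \cite[Theorem 5]{poly} and the dichotomy stated in the
abstract of that paper. We also check, in \S3, that (i) is exactly the
solvable case.

The original proof rests on a formula relating grade and growth over the
enveloping algebra of an arbitrary finite dimensional graded Lie algebra
\cite[Theorem 3.1]{LAPG}. It then bounds the span of the even Engel elements,
describes the solvable ideals, and shows that finite polydepth passes to the
quotient by their sum. This leads to the inequality in (ii) with $d$ depending
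on $r$. Two reductions to finitely generated sub Lie algebras are needed, one
for the elements of odd degree and one to make $d$ uniform. Sharper estimates
are known for the homotopy Lie algebra of a finite complex
\cite{growth,annals} and in finite global dimension \cite{gldim}, but they do
not cover finite polydepth.

The proof below uses no structure theory of solvable ideals and no reduction
to finitely generated Lie algebras, and it compares grade with growth only
over polynomial and exterior algebras. The new point is Lemma 5. We enlarge
the class of modules of polynomial growth to the class of modules bounded by
a polynomial in $k$ and in one of the sums to be estimated, and we minimize
the grade over this class. It is then enough to find one such bound that
exceeds every power of $k$.

Several ingredients are taken from \cite{poly}, and all of them are proved
again here. Lemma 1 is the use made there of the Hochschild--Serre spectral
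sequences. Lemma 2 is a commutative form of the estimates in Theorem 2 and
Proposition 5 of that paper, and Lemma 3 follows its Lemma 2. The injectivity
argument in Lemma 4, and the idea of looking for an infinite abelian sub Lie
algebra, come from its Proposition 5. In Case B of \S4 we use the elements of
degrees in $(n,2n]$ in a finite dimensional quotient. A related device for
Hopf algebras appears in \cite[\S7]{DX}.

\section{Properties of grade}

We begin with the standard facts to be used. Since $UL$ is the dual of the
right module $(UL)^\#$, the space $\Ext^q_{UL}(M,UL)$ is dual to
$\Tor_q^{UL}((UL)^\#,M)$. Grade can therefore be computed with $\Tor$, which
commutes with direct sums and directed unions.

Let $sV$ be the suspension of $V$, and let $\Gamma^psV\subset(sV)^{\otimes p}$
be the $p$th divided power, that is, the space of graded symmetric tensors.
A Lie algebra acting in $V$ and $M$ acts diagonally in $\Gamma^psV\otimes M$,
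and
\begin{equation}\label{size}
|\Gamma^psV\otimes M|_k\leq(1+|V|_k)^m\,|M|_k\,,\qquad p\leq m\,.
\end{equation}

For a right $UL$-module $Q$, the standard complex
$Q\otimes\Gamma sL\otimes M$ has homology $\Tor^{UL}(Q,M)$; see \cite{May} for
graded Lie algebras in positive characteristic. If $K\subset L$ is a sub Lie
algebra, filter this complex by the number of factors outside $sK$. The
$p$th quotient is the standard complex of $K$ for the modules $Q$ and
$\Gamma^ps(L/K)\otimes M$. This gives the first quadrant spectral sequence of
Koszul and Hochschild--Serre \cite{Ko,HS},
\begin{equation}\label{sub}
\Tor_q^{UK}(Q,\Gamma^ps(L/K)\otimes M)\Longrightarrow\Tor^{UL}_{p+q}(Q,M)\,.
\end{equation}
If $I$ is an ideal acting trivially in $Q$, there is also the first quadrant
spectral sequence \cite[XVI.6]{CE}
\begin{equation}\label{quot}
\Tor_q^{U(L/I)}(Q,\Tor_p^{UI}(\bk,M))\Longrightarrow\Tor^{UL}_{p+q}(Q,M)\,.
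\end{equation}

\head{Lemma 1.} {\sl Suppose $\grade_LM\leq m<\infty$.
\begin{enumerate}
\item[{\rm(i)}] For each sub Lie algebra $K\subset L$ there is a $p\leq m$ such
that
$$\grade_K\,(\Gamma^ps(L/K)\otimes M)\leq m-p\,.$$
\item[{\rm(ii)}] For each sufficiently large $n$ there is a
$U(L/L_{>n})$-module $H$ of grade at most $m$ such that
$|H|_k\leq(1+|L|_k)^m|M|_k$ for all $k$.
\end{enumerate}}

\head{proof:} We may assume that $m=\grade_LM$.

(i) Take $Q=(UL)^\#$ in (\ref{sub}). Some term with $p+q=m$ is non-zero. By
PBW, $UL$ is $UK$-free, so the $UK$-module $Q$ is a direct sum of shifts of
$(UK)^\#$. The assertion follows.

(ii) The surjection $UL\to U(L/L_{>n})$ is bijective in degrees $\leq n$. Hence
$(UL)^\#$ is the increasing union of the submodules $Q(n)=U(L/L_{>n})^\#$, and
$\Tor_m^{UL}(Q(n),M)\neq0$ for all large $n$. By (\ref{quot}) there is then a
$p\leq m$ for which $H=\Tor_p^{UL_{>n}}(\bk,M)$ has grade at most $m-p$ over
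$U(L/L_{>n})$. Since $H$ is a subquotient of $\Gamma^psL_{>n}\otimes M$, the
bound follows from (\ref{size}). \done

\section{Abelian sub Lie algebras}

We need one fact from commutative algebra \cite[\S\S1.2, 2.1, 4.4]{BH}. Let
$S$ be a polynomial algebra on $N$ generators of positive even degrees, and
let $H\neq0$ be a finitely generated graded $S$-module of Krull dimension
$\delta$. Then $H$ has grade $N-\delta$, and $|H|_k\geq ck^\delta$ for some
$c>0$ and all large $k$.

An element $x\in L$ of even degree {\sl acts locally nilpotently} in $L$ if
each $y\in L$ is killed by some power of $\ad x$.

\head{Lemma 2.} {\sl Suppose $\grade_LM\leq m<\infty$. If $L$ contains $N$
linearly independent commuting elements of even degree, each acting locally
nilpotently in $L$, then
$$|M|_k\geq ck^{N-m}$$
for some $c>0$ and all large $k$.}

\head{proof:} Let $K$ be the span of these elements, so that $S=UK$ is a
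polynomial algebra. By Lemma 1(i), some module $\Gamma^ps(L/K)\otimes M$ has
grade at most $m$ over $S$. As $\Tor$ commutes with directed unions, so does
one of its finitely generated submodules, $H$. By the fact just quoted,
$|H|_k\geq c'k^{N-m}$ for some $c'>0$ and all large $k$.

The generators of $S$ commute and act locally nilpotently in
$\Gamma^ps(L/K)$, so this module is the directed union of its finite
dimensional submodules. Thus $H\subset F\otimes M$ for one such submodule
$F$, and $|H|_k\leq\dim F\cdot|M|_k$. \done

\head{Lemma 3.} {\sl Suppose $\grade_LM\leq m<\infty$. If $T\subset L$ is a sub
Lie algebra concentrated in odd degrees, then there are integers $a,C\geq0$
such that, for all $k$,
$$|UT|_k\leq C\,(1+|L/T|_{k+a})^m\,|M|_{k+a}\,.$$}

\head{proof:} By Lemma 1(i), $P=\Gamma^ps(L/T)\otimes M$ has finite grade over
$UT$ for some $p\leq m$. Now $T$ is abelian for reasons of degree, so $UT$ is
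the union of the finite dimensional exterior algebras $A(n)=U(T_{\leq n})$.
As an $A(n)$-module, $(UT)^\#$ is a direct sum of shifts of $A(n)^\#$, which is
free of rank one. Therefore
$$\Tor_q^{UT}((UT)^\#,P)=\varinjlim_n\Tor_q^{A(n)}((UT)^\#,P)=0\,,\qquad q>0\,.$$
So $P$ has grade $0$, and there is a non-zero $UT$-linear map $g:P\to UT$.

Choose $w\in P$ and $n$ with $0\neq g(w)\in A(n)$. Since
$UT=U(T_{>n})\otimes A(n)$, the map $u\mapsto ug(w)$ is injective on
$U(T_{>n})$, and hence so is $u\mapsto uw$. Thus
$|UT|_k\leq\dim A(n)\cdot|P|_{k+\deg w}$. Now apply (\ref{size}). \done

\section{The solvable case}

From now on $L$ has finite polydepth, and $M$ is a $UL$-module of grade
$m<\infty$ that grows at most polynomially.

\head{Proof of the Theorem, part (i):} Choose $n$ so that the ideal
$T=L_{>n}$ is concentrated in odd degrees. Then $T$ is abelian and $L/T$ is
finite dimensional and nilpotent, so $L$ is solvable. By Lemma 3, $UT$ grows
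at most polynomially. By PBW the same holds for $U(L/T)$, and
$|UL|_k\leq|UT|_k\,|U(L/T)|_k$. \done

\vspace{3mm}
The following converse, contained in \cite[Theorem 3]{poly}, is not needed for
the Theorem.

\head{Proposition.} {\sl If $L$ is solvable and has finite polydepth, then
$\dim L_\ev<\infty$.}

\head{proof:} Use induction on the derived length, starting from $L=0$. The
ideal $I=[L,L]$ acts trivially in $L/I$, so the $UI$-module
$\Gamma^ps(L/I)\otimes M$ is a direct sum of shifts of $M$. Hence
$\grade_IM\leq m$, by Lemma 1(i). By induction $\dim I_\ev<\infty$, and by part
(i), $UI$ grows at most polynomially.

Every $x\in L_\ev$ now acts locally nilpotently in $L$. Indeed, if
$(\ad x)^jy\neq0$ for all $j$, then these elements for $1\leq j\leq n$ would
give $2^n$ independent PBW monomials of degree $O(n^2)$ in $UI$. Moreover,
even elements of large degree commute, because $\dim I_\ev<\infty$. If $L_\ev$
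were infinite dimensional, Lemma 2 would apply for every $N$, contrary to the
polynomial bound on $M$. \done

\section{Growth in intervals of fixed length}

Put
$$\lambda_d(k)=k+\sum_{i=k+1}^{k+d}\dim L_i\,.$$
Call a function $f(k)\geq0$ {\sl controlled} if there are integers $d,t\geq1$
such that $f(k)\leq\lambda_d(k)^t$ for all large $k$. Call a graded vector
space $V$ controlled if $|V|_k$ is. Observe that $\lambda_d(k)\geq k$, that
$\lambda_d(k)$ is non-decreasing in $d$, and that
$\lambda_d(k+a)\leq a+\lambda_{d+a}(k)$ for $a\geq0$. It follows that $M$ is
controlled, and that sums, products and translates $f(k+a)$ of controlled
functions are controlled.

For a finite set $X$ of elements of even degree in $L$, define
$$L(X)=\{\,y\in L\mid\mbox{for each $x\in X$, some power of $\ad x$ kills $y$}\,\}\,.$$
This is a sub Lie algebra, by the Leibniz rule, and $L(\emptyset)=L$. The
letters $X$ and $Y$ will always denote such finite sets.

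\head{Lemma 4.} {\sl Each quotient $L/L(X)$ is controlled.}

\head{proof:} Since $L/L(X)$ embeds in $\bigoplus_{x\in X}L/L(\{x\})$, it is
enough to consider $V=L/L(\{x\})$. Let $e=\deg x$. The map induced by $\ad x$
in $V$ is injective. For $1\leq i\leq k$, a power of this map embeds $V_i$ in
one of $V_{k+1},\ldots,V_{k+e}$, so that $\dim V_i\leq\lambda_e(k)$. Hence
$|V|_k\leq k\,\lambda_e(k)\leq\lambda_e(k)^2$. \done

\head{Lemma 5.} {\sl There are a set $X$ and a controlled $UL(X)$-module $W$
such that
$$\grade_{L(Y)}W\leq m\qquad\mbox{for every }Y\supset X\,.$$}

\head{proof:} Among all pairs $(X,W)$ in which $W$ is a controlled
$UL(X)$-module, choose one for which $q=\grade_{L(X)}W$ is least. The pair
$(\emptyset,M)$ shows that $q\leq m$.

Let $Y\supset X$. By Lemma 1(i), applied to $L(Y)\subset L(X)$, some module
$$W'=\Gamma^ps(L(X)/L(Y))\otimes W$$
has grade at most $q-p$ over $UL(Y)$. By Lemma 4 and (\ref{size}), $W'$ is
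controlled. The choice of $q$ forces $p=0$, and so $W'=W$. \done

\head{Proof of the Theorem, part (ii):} It is enough to find one controlled
function $f$ that eventually exceeds every power of $k$. Indeed, fix $d$ and
$t$ with $f(k)\leq\lambda_d(k)^t$ for large $k$. For any $r\geq1$ we have
$f(k)\geq k^{t(r+1)}$ for large $k$, and then
$$\sum_{i=k+1}^{k+d}\dim L_i=\lambda_d(k)-k\geq k^{r+1}-k\geq k^r\,.$$

\head{Case A:} {\sl $L(Y)_\ev$ is infinite dimensional for every $Y$.}

\vspace{1mm}
Take $X$ and $W$ as in Lemma 5, and let $f(k)=|W|_k$. We construct non-zero
commuting elements $x_1,x_2,\ldots$ of $L(X)$, of strictly increasing even
degrees. Given $x_1,\ldots,x_N$, with $N\geq0$, put
$Y_N=X\cup\{x_1,\ldots,x_N\}$. Choose a non-zero $y\in L(Y_N)_\ev$ whose degree
exceeds those of $x_1,\ldots,x_N$. The elements
$$(\ad x_1)^{j_1}\cdots(\ad x_N)^{j_N}y$$
lie in $L(X)$. Only finitely many are non-zero, because the $\ad x_i$ commute
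and a power of each kills $y$. Let $x_{N+1}$ be a non-zero one of highest
degree. It commutes with $x_1,\ldots,x_N$, as required.

For each $N$, the elements $x_1,\ldots,x_N$ lie in $L(Y_N)$, since they commute
and lie in $L(X)$. They act locally nilpotently in $L(Y_N)$ by its definition.
As $\grade_{L(Y_N)}W\leq m$, Lemma 2 gives a constant $c_N>0$ with
$f(k)\geq c_Nk^{N-m}$ for large $k$. Since $N$ is arbitrary, $f$ has the
desired property.

\head{Case B:} {\sl $L(Y)_\ev$ is finite dimensional for some $Y$.}

\vspace{1mm}
For large $l$, the sub Lie algebra $T=L(Y)_{>l}$ is concentrated in odd
degrees. It has finite codimension in $L(Y)$, so $L/T$ is controlled, by
Lemma 4. By Lemma 3, $UT$ is controlled, and hence so is $T$. Thus $L$ itself
is controlled, and so is
$$f(k)=(1+|L|_k)^m\,|M|_k\,.$$

Since $L_\ev$ is infinite dimensional, it is not contained in $L(Y)$. So there
are elements $x,y$ of even degree with $(\ad x)^jy\neq0$ for all $j$. Given
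$N$, choose $n$ so large that $N$ of these elements have degrees in $(n,2n]$,
and that Lemma 1(ii) provides a module $H$ for $L/L_{>2n}$. For reasons of
degree, the images of the $N$ elements in $L/L_{>2n}$ are linearly
independent, commute, and act nilpotently. Lemma 2 gives a constant $c_N>0$
such that
$$f(k)\geq|H|_k\geq c_Nk^{N-m}$$
for large $k$. Again $N$ is arbitrary, and the proof is complete. \done

\end{document}
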